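\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title[A Short Proof of Lau's Theorem]{A Short Proof of Lau's Theorem on Prime Factors of Consecutive Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lau showed that infinitely many integers $n$ satisfy $\Omega(n+k)\ll\log k$ simultaneously for all $k\ge2$. We give a short, elementary and self-contained proof. We choose $n$ uniformly from an explicit sifted set, and use one sieve estimate to handle every shift, every prime and every prime power. The argument also treats positive and negative shifts together, and produces at least $x\exp(-(\log x)^{\varepsilon})$ such integers in $(x,2x]$, with a constant depending on $\varepsilon$.
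\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Omega(n)$ and $\omega(n)$ count the prime factors of $n$ with and without multiplicity. This note concerns the following problem.

\begin{que}
How small can $\Omega(n+k)$ be kept, in terms of $k$ alone and for all $k$ at once, along an infinite sequence of integers $n$?
\end{que}

Erd\H{o}s and Straus conjectured that $O(k)$ is attainable \cite[Problem \#248]{bloom}. Tao and Ter\"av\"ainen \cite[Theorem 1.1]{tt} confirmed this using a Maynard-type sieve of growing dimension. Lau \cite[Theorem 1.1]{lau} then refined their method to reach a logarithmic bound.

\begin{thm}[Lau]\label{thm:main}
For some absolute constant $C$, infinitely many positive integers $n$ satisfy
\[
\omega(n+k)\le\Omega(n+k)\le C\log k\qquad\text{for all integers }k\ge2.
\]
\end{thm}

The only earlier proof that we know of is the one in \cite{lau}. Our purpose is to give a much simpler one. It occupies Sections \ref{sec:notation}--\ref{sec:sieve} and quotes no result from the literature.

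Lau also obtains the analogue for $n-k$. With minor changes, our argument gives both statements for the same $n$, and shows that such $n$ are plentiful.

\begin{thm}\label{thm:both}
Given $\varepsilon>0$, there is a constant $C_\varepsilon$ such that, for all $x$ sufficiently large in terms of $\varepsilon$, at least $x\exp(-(\log x)^\varepsilon)$ integers $n\in(x,2x]$ satisfy both
\[
\Omega(n+k)\le C_\varepsilon\log k\quad(k\ge2),\qquad
\Omega(n-k)\le C_\varepsilon\log k\quad(2\le k<n).
\]
\end{thm}

For comparison, the integers in $[x,2x]$ constructed in \cite{lau} are all multiples of one modulus of size $x^{0.6+o(1)}$.

\section{Outline}
As in \cite{tt} and \cite{lau}, we pick a random integer $\n\in(x,2x]$ and apply a union bound over $k$. In \cite{lau}, the integer $\n$ is forced to be divisible by $p^4$ for all $p\le0.15\log x$, and is weighted by a product of $K=\lfloor(\log x)^{1/1000}\rfloor$ smooth sieve weights. Probabilities are computed from $2K$-fold Fourier integrals. Four different contributions to $\Omega(\n+k)$ then need separate tail bounds, three of which come from moments of order $\log k$.

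We instead take $\n$ to be uniform among the integers in $(x,2x]$ such that
\[
\n+k\ \text{ has no prime factor in }\ \bigl[2k,\ x^{1/(2k)^4}\bigr]\qquad\text{for every }k\ge2.
\]
Three observations make this choice easy to analyse.

First, the unbounded dimension of this sieve problem is harmless. If a proportion $g_p\le1/2$ of the classes modulo each small prime $p$ is removed, then the sifted set has the expected order of magnitude as soon as $\sum_pg_p\log p$ is at most a small multiple of $\log x$. For us, the shift $k$ contributes only $O(k^{-4}\log x)$ to this sum.

Second, the lower endpoint $2k$ guarantees that $g_p\le1/2$. Applying the same sieve estimate inside a progression therefore gives
\[
\PP(d\mid\n+k)\ll\frac{2^{\omega(d)}}{d}
\]
for all $d\le2\sqrt x$, squarefree or not. Tiny primes, prime powers and primes dividing the difference of two shifts need no special treatment.

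Third, if $\Omega(\n+k)\ge2m$, then the $m$ smallest prime factors of $\n+k$ have product $d\le\sqrt{\n+k}$. They lie among the primes by which $\n+k$ was not sifted, whose reciprocals sum to $O(\log k)$. Summing over $d$ with one Euler product gives
\[
\PP\bigl(\Omega(\n+k)\ge2m\bigr)\ll(2/3)^mk^{O(1)},
\]
and it remains to take $m$ to be a large multiple of $\log k$.

\section{Acknowledgements}
The probabilistic framework, with a sieve level that decreases with $k$, is due to Tao and Ter\"av\"ainen \cite{tt}. They also remark that the fundamental lemma of sieve theory suffices for any bounded range of $k$. The polynomial decay of the exponents in the sieve levels is due to Lau \cite{lau}.

No novelty is claimed for the sieve method in Section \ref{sec:sieve}. It consists of Selberg's $\Lambda^2$ and $\Lambda^2\Lambda^-$ sieves \cite{selberg}, written in his diagonal coordinates and with coefficients linear in $\log r$; see also Franze \cite{franze}. The closest antecedent of Proposition \ref{prop:sieve} is the work of Friedlander and Iwaniec \cite{fi}, who derive explicit bounds from Selberg's lower bound sieve for irregular densities. Controlling an integer through a small divisor is a classical device, found for example in Erd\H{o}s \cite{erdos} and Landreau \cite{landreau}. What this note adds is the choice of the sifted set and the resulting reduction of Theorem \ref{thm:main} to these tools.

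\section{Notation}\label{sec:notation}
The letter $p$ is reserved for primes, and $\one_A$ is the indicator function of $A$. Constants implied by $\ll$ and $O(\cdot)$ are absolute unless a subscript indicates otherwise.

We need two weak forms of Mertens' estimates. For an integer $N\ge1$ we have $N\log N\ge\log N!\ge\sum_{p\le N}\lfloor N/p\rfloor\log p$, and $\lfloor N/p\rfloor\ge N/(2p)$ when $p\le N$. Hence
\begin{equation}\label{eq:mertens1}
\sum_{p\le z}\frac{\log p}{p}\le2\log z\qquad(z\ge1).
\end{equation}
In particular $\sum_{\sqrt z<p\le z}1/p\le4$ for every $z>1$. Covering $(z^{1/u},z]$ by $\lceil\log u/\log2\rceil$ intervals of this shape gives
\begin{equation}\label{eq:mertens2}
\sum_{z^{1/u}<p\le z}\frac1p\ll\log u\qquad(z>1,\ u\ge2).
\end{equation}

\section{Reducing Theorem \ref{thm:main} to Proposition \ref{prop:sieve}}\label{sec:reduction}
Let $x\ge2^{32}$. Put $R:=x^{1/16}\ge4$ and $R_k:=R^{1/k^4}=x^{1/(2k)^4}$, and define
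\[
\mathcal S:=\{n\in(x,2x]\cap\mathbb Z:\ p\nmid n+k\text{ whenever }k\ge2\text{ and }2k\le p\le R_k\}.
\]
Beyond its definition, all we need to know about $\mathcal S$ is the following.

\begin{prop}\label{prop:progressions}
The set $\mathcal S$ is nonempty. If $\n$ is drawn uniformly from $\mathcal S$, then for all integers $a$ and $1\le d\le2\sqrt x$,
\[
\PP(\n\equiv a\bmod d)\le40\,\frac{2^{\omega(d)}}{d}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition \ref{prop:progressions}]
Let $2\le k\le x$, and let $\mathcal Q_k$ be the set of primes $p\le x$ outside $[2k,R_k]$. By \eqref{eq:mertens2} with $z=x$ and $u=(2k)^4$,
\begin{equation}\label{eq:unsifted}
\sum_{p\in\mathcal Q_k}\frac1p\le\log(2k)+\sum_{R_k<p\le x}\frac1p\ll\log k.
\end{equation}
This holds whether or not the interval $[2k,R_k]$ is empty.

Let $m\ge1$ be an integer and suppose that $\Omega(\n+k)\ge2m$. Let $d$ be the product of the $m$ smallest prime factors of $\n+k$, listed with multiplicity. Then $d^2\le\n+k\le3x$, so $d\le2\sqrt x\le x$. Since $\n\in\mathcal S$, every prime factor of $d$ belongs to $\mathcal Q_k$. Summing Proposition \ref{prop:progressions}, with $a=-k$, over the possible values of $d$, we get
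\begin{align*}
\PP\bigl(\Omega(\n+k)\ge2m\bigr)
&\le40\sum_{\substack{\Omega(d)=m\\ p\mid d\,\Rightarrow\,p\in\mathcal Q_k}}\frac{2^{\omega(d)}}{d}\\
&\le40\Bigl(\frac23\Bigr)^m\prod_{p\in\mathcal Q_k}\Biggl(1+2\sum_{j\ge1}\Bigl(\frac{3}{2p}\Bigr)^j\Biggr).
\end{align*}
In the second step we multiplied each term by $(2/3)^m(3/2)^{\Omega(d)}=1$ and then dropped the condition $\Omega(d)=m$. The factor at $p$ equals $1+6/(2p-3)\le e^{12/p}$, so by \eqref{eq:unsifted} the product is at most $k^B$ for an absolute constant $B>0$.

Take $m$ to be the least integer with $(3/2)^m\ge160k^{B+2}$. Then $2m\le C\log k$ for an absolute constant $C\ge5$, and so
\begin{equation}\label{eq:tail}
\PP\bigl(\Omega(\n+k)>C\log k\bigr)\le\frac1{4k^2}\qquad(2\le k\le x).
\end{equation}
These bounds sum to less than $1/4$. Hence some $n\in\mathcal S$ satisfies $\Omega(n+k)\le C\log k$ for all $2\le k\le x$. For $k>x$ we have $n+k\le3k\le k^3$, so $\Omega(n+k)\le3\log k/\log2\le C\log k$ as well. Since $n>x$ and $x$ can be arbitrarily large, the theorem follows.
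\end{proof}

Proposition \ref{prop:progressions} comes from two applications of the next estimate, which has no hypothesis on the sieve dimension.

\begin{prop}\label{prop:sieve}
Let $R\ge2$. For each prime $p\le R$, let $A_p\subset\mathbb Z$ be a possibly empty union of residue classes modulo $p$, of density $g_p\le1/2$. Suppose that
\begin{equation}\label{eq:hypothesis}
\sum_{p\le R}g_p\log p\le\frac14\log R,
\end{equation}
and put $V:=\prod_{p\le R}(1-g_p)$. If $I$ is a real interval of length $X\ge8R^6$, then the number $N$ of integers in $I$ lying in none of the $A_p$ satisfies
\[
\tfrac18XV\le N\le5XV.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:progressions} using Proposition \ref{prop:sieve}]
For $p\le R$, let $A_p$ be the union of the classes $-k\bmod p$ over all $k\ge2$ with $2k\le p\le R_k$. Thus $\mathcal S$ consists of the integers in $(x,2x]$ lying in no $A_p$. There are at most $p/2$ such $k$, so $g_p\le1/2$. By \eqref{eq:mertens1},
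\begin{equation}\label{eq:budget}
\sum_{p\le R}g_p\log p\le\sum_{k\ge2}\sum_{p\le R_k}\frac{\log p}{p}\le2\log R\sum_{k\ge2}\frac1{k^4}\le\frac14\log R.
\end{equation}
Proposition \ref{prop:sieve} therefore gives $|\mathcal S|\ge xV/8>0$.

Now write the integers $n\equiv a\pmod d$ in $(x,2x]$ as $n=a+dt$. Here $t$ runs over an interval of length $x/d\ge R^8/2\ge8R^6$. If $p\nmid d$, then $A_p':=\{t:a+dt\in A_p\}$ is again a union of classes modulo $p$ of density $g_p$. If $p\mid d$, put $A_p':=\varnothing$. The sets $A_p'$ still satisfy \eqref{eq:hypothesis}, and $t$ avoids all of them when $n\in\mathcal S$. By Proposition \ref{prop:sieve},
\[
\#\{n\in\mathcal S:n\equiv a\bmod d\}\le\frac{5x}{d}\prod_{\substack{p\le R\\ p\nmid d}}(1-g_p)\le5xV\,\frac{2^{\omega(d)}}{d}.
\]
Dividing by $|\mathcal S|$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:sieve}}\label{sec:sieve}
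\subsection{Setup}
Write $\mean F$ for the mean value of a periodic function $F$ on $\mathbb Z$. By the Chinese Remainder Theorem, $\mean{F_1F_2}=\mean{F_1}\mean{F_2}$ when $F_1$ and $F_2$ have coprime periods. For $p\le R$, define
\[
h_p:=\frac{g_p}{1-g_p},\qquad
\psi_p(n):=\begin{cases}-1,&n\in A_p,\\ h_p,&n\notin A_p.\end{cases}
\]
Then $\mean{\psi_p}=0$ and $\mean{\psi_p^2}=h_p$. Also $|\psi_p|\le1$, because $g_p\le1/2$. Let $P:=\prod_{p\le R}p$, and for $r\mid P$ put $h_r:=\prod_{p\mid r}h_p$ and $\psi_r:=\prod_{p\mid r}\psi_p$. These functions are orthogonal:
\begin{equation}\label{eq:orthogonal}
\mean{\psi_r^2}=h_r,\qquad\mean{\psi_r\psi_s}=0\quad(r\ne s).
\end{equation}
With $y_r:=\max\{0,\,1-\log r/\log R\}$, set
\[
f:=\sum_{r\mid P}y_r\psi_r,\qquad G:=\sum_{r\mid P}y_rh_r,\qquad H:=\sum_{r\mid P}h_r=\prod_{p\le R}(1+h_p)=\frac1V.
\]
Let $U$ be the set of integers lying in no $A_p$. On $U$ we have $f=G$, and off $U$ we have $\sum_p\one_{A_p}\ge1$. Hence, at every integer,
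\begin{equation}\label{eq:sandwich}
\Bigl(1-\sum_{p\le R}\one_{A_p}\Bigr)f^2\ \le\ G^2\one_U\ \le\ f^2.
\end{equation}
We will sum this over $I$.

\subsection{Main Terms}
The $r\mid P$ divisible by a given prime $p\le R$ contribute $Hh_p/(1+h_p)=Hg_p$ to $H$. So \eqref{eq:hypothesis} gives
\[
\sum_{r\mid P}h_r\log r=H\sum_{p\le R}g_p\log p\le\frac H4\log R.
\]
By \eqref{eq:orthogonal}, $\mean{f^2}=\sum_{r\mid P}y_r^2h_r$. Since $1-2\log r/\log R\le y_r^2\le y_r\le1$, we deduce that
\begin{equation}\label{eq:norm}
\frac H2\le\mean{f^2}\le G\le H.
\end{equation}
On $A_p$ we have $\psi_{pr}=-\psi_r$ for $r\mid P/p$. Thus $f$ agrees there with $\sum_{r\mid P/p}(y_r-y_{pr})\psi_r$, a function whose period is coprime to $p$. Using \eqref{eq:orthogonal} and $|y_r-y_{pr}|\le\log p/\log R\le1$, we find
\[
\mean{\one_{A_p}f^2}=g_p\sum_{r\mid P/p}(y_r-y_{pr})^2h_r\le H\,\frac{g_p\log p}{\log R}.
\]
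By \eqref{eq:hypothesis}, these quantities sum over $p$ to at most $H/4$. In view of \eqref{eq:norm}, the left side of \eqref{eq:sandwich} has mean at least $H/4$, and the right side has mean at most $H$.

\subsection{Error Terms and Conclusion}
The number of integers of $I$ in a given class modulo $q$ differs from $X/q$ by at most $1$. So if $|F|\le1$ and $F$ has period $q$, then
\[
\Bigl|\sum_{n\in I}F(n)-X\mean F\Bigr|\le q.
\]
As $y_r=0$ for $r\ge R$, each outer side of \eqref{eq:sandwich} expands into at most $R^3$ terms of the form $y_ry_s\psi_r\psi_s$ or $-y_ry_s\psi_r\psi_s\one_{A_p}$, with $r,s,p\le R$. Every term is bounded by $1$ in absolute value and has period at most $R^3$. The total error on each side is therefore at most $R^6\le X/8\le XH/8$. Summing \eqref{eq:sandwich} over $I$ now yields
\[
\tfrac18XH\le G^2N\le\tfrac98XH.
\]
Since $H/2\le G\le H$ and $H=1/V$, we obtain $\frac18XV\le N\le\frac92XV$. This proves Proposition \ref{prop:sieve}, and with it Theorem \ref{thm:main}. \qed

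\section{Proof of Theorem \ref{thm:both}}
Fix $b:=\max\{5,2/\varepsilon\}$. Keep $R=x^{1/16}$, but now put $R_k:=R^{1/k^b}$, and let $A_p$ be the union of the classes $\pm k\bmod p$ over all $k\ge2$ with $4k\le p\le R_k$. Again let $\mathcal S$ be the set of integers in $(x,2x]$ lying in no $A_p$. We still have $g_p\le1/2$. Since $2k^{-b}\le k^{-4}$, the calculation \eqref{eq:budget} still gives \eqref{eq:hypothesis}. Hence $|\mathcal S|\ge xV/8$, and Proposition \ref{prop:progressions} holds with the same proof.

For $2\le k\le x$ we have $1\le\n\pm k\le3x$. By \eqref{eq:mertens2}, the primes $p\le x$ outside $[4k,R_k]$ have reciprocal sum $O_b(\log k)$. The proof of \eqref{eq:tail} therefore applies to each of $\n+k$ and $\n-k$, with a constant $C_\varepsilon\ge5$. By the union bound, at least half of the elements of $\mathcal S$ satisfy both required inequalities for all $2\le k\le x$. For $k>x$ the inequalities are automatic, since $n\pm k\le3k$.

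It remains to bound $V$ from below. A shift $k$ contributes to some $A_p$ only if $R_k\ge4k>e$, which forces $k\le(\log x)^{1/b}$. Using $g_p\le1/2$, and then \eqref{eq:mertens2} with $z=x$ and $u=2\log x$, we get
\[
\log\frac1V\le2\sum_{p\le R}g_p\le4(\log x)^{1/b}\sum_{p\le x}\frac1p\ll(\log x)^{\varepsilon/2}\log\log x.
\]
Thus $|\mathcal S|/2\ge xV/16\ge x\exp(-(\log x)^\varepsilon)$ once $x$ is large in terms of $\varepsilon$. \qed

\end{document}
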